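\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[french, english]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Lie}{{\rm Lie}\,}
\newcommand{\An}{A^{\natural}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\title[Exponential points on vector extensions.]{Exponential points on vector extensions of abelian varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish exponential-algebraic closedness for the universal vector extension of a simple abelian variety. We also settle the linear case for all abelian varieties, which yields a quasiminimality theorem involving Weierstrass zeta functions.
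\end{abstract}

\selectlanguage{french}
\begin{abstract}
Nous \'etablissons la cl\^oture exponentielle-alg\'ebrique pour l'extension vectorielle universelle d'une vari\'et\'e ab\'elienne simple. Nous traitons aussi le cas lin\'eaire pour toute vari\'et\'e ab\'elienne, d'o\`u un th\'eor\`eme de quasi-minimalit\'e faisant intervenir les fonctions z\^eta de Weierstrass.
\end{abstract}
\selectlanguage{english}
\tableofcontents

\section{Introduction.}

Brownawell and Masser obtained the following existence theorem by Newton's method (\cite{BM}, Proposition 2).

\begin{teo}[Brownawell-Masser] \label{bm}
An algebraic subvariety of $\CC^n \times (\CC^*)^n$ which dominates $\CC^n$ contains a point of the form $(z, \exp z)$.
\end{teo}

This is a case of Zilber's exponential-algebraic closedness conjecture \cite{Z}, according to which a variety meets the graph of the exponential unless the group law or a dimension count prevents it. By a theorem of Bays and Kirby \cite{BK}, the conjecture implies that $(\CC,+,\cdot,\exp)$ is \emph{quasiminimal}: every definable subset of $\CC$ is countable or has countable complement. Both problems make sense for any commutative algebraic group, and Kirby raises the second in that generality in \cite{Ki}, Section 8. The results known to us concern semiabelian varieties. Here we study vector extensions of abelian varieties, whose exponentials involve integrals of the second kind.

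Let $A = U/\Lambda$ be a complex abelian variety of dimension $g$ and let $\An$ be its universal vector extension (see \cite{Bo}, Section 5). The Hodge decomposition gives $\fg = \Lie \An = U \oplus \ol{U}$ and
$$
\An(\CC) = (U \oplus \ol{U}) / \{ (\lambda, \bar\lambda) : \lambda \in \Lambda \},
$$
where $\ol{U}$ is the kernel of $\An \lto A$. Let $\varphi(z)$ be the class of $(z,0)$ and let $\Gamma = \Gamma_A$ be the graph of $\varphi$ in the algebraic group $T_A = U \times \An$. We write $(z,w)$ for a point of $T_A$. The exponential of $\An$ is $(u,v) \mapsto \varphi(u) + v$, so its graph is the inverse image of $\Gamma$ under an algebraic homomorphism and it is enough to consider $\Gamma$.

For an elliptic curve, the quasi-periods of the Weierstrass function $\zeta$ have the form $s\lambda + c\bar\lambda$, and in suitable coordinates
$$
\varphi(z) = (\wp(z), \wp'(z), \zeta(z) - sz).
$$

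\begin{teo} \label{simple}
Let $A$ be simple and let $V \subset T_A$ be an irreducible subvariety of dimension $2g$ on which $z$ is not constant. Then $V \cap \Gamma$ is Zariski dense in $V$.
\end{teo}

This is the full closedness statement for these groups. Indeed, a general translate of a variety of smaller dimension misses $\Gamma$, and $\{z\} \times \An$ meets it only once.

Now let $A$ be arbitrary. Throughout, $D$ denotes an abelian subvariety. A subscript $D$ denotes the image in $\Lie (A/D)$, $(A/D)^{\natural}$ or $T_{A/D}$, and for a variety the Zariski closure of the image. An irreducible $Y \subset T_A$ is \emph{rotund} if $\dim Y_D \geq 2 \dim (A/D)$ for all $D$. An irreducible $B \subset U$ is \emph{free} if $\dim B_D > 0$ for all $D \neq A$. The \emph{cone at infinity} of $B$ is the limit of $r^{-1}B$ as $r \to \infty$.

\begin{teo} \label{main}
Let $V \subset T_A$ be irreducible of dimension $2g$. Let $B$ be the closure of its image in $U$ and let $W \subset \An$ be a component of a very general fibre of $V \lto B$. Assume that the cone at infinity of $B$ has a free component $C$ such that $C \times W$ is rotund. Then $V \cap \Gamma$ is Zariski dense in $V$.
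\end{teo}

For simple $A$ the assumption only says that $\dim B > 0$, so theorem \ref{simple} is a special case. The case $B = U$ is an analogue of theorem \ref{bm}. It shows for instance that, for any elliptic curves $E_1, \dots, E_n$ and any rational functions $f_1,\dots,f_n$ on $\CC^n \times \prod E_j$, the system
$$
\zeta_j(z_j) = f_j\big(z, \wp_1(z_1), \wp_1'(z_1), \dots, \wp_n(z_n), \wp_n'(z_n)\big), \qquad 1 \leq j \leq n,
$$
has a Zariski dense set of solutions. The theorem also covers every rotund product $L \times W$ of dimension $2g$ with $L$ linear and free. This has the following consequence.

\begin{teo} \label{qm}
The complex field, expanded by the subgroups $\varphi(L) \subset \An$ for all abelian varieties $A$ and all linear subspaces $L \subset \Lie A$, is quasiminimal.
\end{teo}

Among these subgroups are the relations $\{(\varphi(z), \varphi(az)) : z \in \CC\}$, $a \in \CC$, attached to an elliptic curve. They are to $(\wp, \zeta)$ what complex powers are to $\exp$. For complex powers, quasiminimality is due to Gallinaro and Kirby \cite{GK}, building on \cite{G2}. For abelian varieties, the dominant case of closedness is due to Aslanyan, Kirby and Mantova \cite{AKM} and the linear case to Gallinaro \cite{G1}. We do not treat all rotund varieties when $A$ is not simple, and we do not prove that $(\CC,+,\cdot,\zeta)$ itself is quasiminimal.

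The new difficulty is that $\varphi(z)$ leaves every compact subset of $\An$ as $z \to \infty$, while the divisor at infinity of $\An$ is not big. The following theorem describes the positivity which is nevertheless available. Let $K$ be the maximal compact subgroup of $\An$.

\begin{teo} \label{compact}
An irreducible closed subvariety $W \subset \An$ meets every coset of $K$ if and only if $\dim W_D \geq \dim (A/D)$ for all $D$.
\end{teo}

Thus, on a curve of genus $g$ with simple Jacobian, every closed subvariety of dimension at least $g$ of the moduli space of line bundles with connection contains a unitary connection. Earlier work on $W \cap K$, by Corvaja, Masser and Zannier \cite{CMZ} and by Jones and Schmidt \cite{JS}, bounds this intersection from above.

Our argument runs as follows. In section \ref{prelim} we attach to $W$ and to a subspace $L \subset U$ an intersection number $I_L(W)$, which is unchanged by translation and by degeneration of $W$. The idea of using such a number comes from Gallinaro's work on the compact case \cite{G1}. It is the integral of an indefinite form, and the main step, in section \ref{positive}, is to prove that it is positive whenever $W$ is transverse to $L$. This is done by a residue computation at infinity. In section \ref{limits} we translate $V$ by large elements of $\Gamma$ and pass to a limit of the form $L \times W_{\infty}$, in the spirit of the work on algebraic flows \cite{UY}, \cite{PS}. The positivity of $I_L(W_\infty)$, o-minimal finiteness and a theorem of Ax give a transverse intersection of this limit with $\Gamma$, and the intersection persists. Section \ref{quasi} deduces theorem \ref{qm} by the predimension method of \cite{Z}, \cite{BK} and \cite{GK}.

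\section{Preliminaries.} \label{prelim}

The functor $A \mapsto \An$ is exact and compatible with $\varphi$. Every homomorphism from $\An$ to an affine group is zero (\cite{Br}). Hence an algebraic subgroup $H$ of $T_A$ whose image in $A$ is $D$ contains $D^{\natural}$, since $(H + D^{\natural})/H$ is a subquotient of $U \times \ol{U}$.

We use the following result (\cite{Ax}, Theorem 1).

\begin{teo}[Ax] \label{ax}
Let $G$ be a complex algebraic group and $M$ a connected analytic subgroup. Let $N \subset M$ be an irreducible analytic germ at the identity, with Zariski closure $Y$ in $G$. Then $M$ and $Y$ lie in an analytic subgroup of dimension at most $\dim M + \dim Y - \dim N$.
\end{teo}

Define $\delta \colon T_A \lto \An$ by $\delta(z,w) = w - \varphi(z)$. Its differential is translation invariant, hence algebraic. For an irreducible $Y \subset T_A$ put $d(Y) = \dim Y - 2\dim A$. A \emph{leaf} of $Y$ is the germ of a fibre of $\delta|_Y$ at a smooth point where $\delta|_Y$ has maximal rank.

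\begin{lem} \label{leaves}
Let $N$ be a leaf of $Y$ and let $D$ be the smallest abelian subvariety such that $z_D$ is constant on $N$.
\begin{enumerate}
\item The Zariski closure of $N$ has dimension at least $\dim N + 2\dim D$. If $N$ is very general, then $\dim N \leq d(Y) - d(Y_D)$.
\item If $Y$ is rotund, then $\delta|_Y$ is generically a submersion.
\item If $d(Y_{D'}) > 0$ for all $D' \neq A$, there is a dense Zariski open $Y^{\circ} \subset Y$ on which $\delta$ is a submersion and all leaves are Zariski dense in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
After a translation, $N$ is a germ of $\Gamma_D$ at $0$. Its Zariski closure generates a connected algebraic subgroup of $T_D$ which maps onto $D$ and so contains $D^{\natural}$. As $\Gamma_D + D^{\natural} = T_D$, theorem \ref{ax} gives the first inequality. The closure of $N$ lies in a fibre of $Y \lto Y_D$. There are countably many $D$, so at a very general point this fibre has dimension $\dim Y - \dim Y_D$. This proves (1). If $Y$ is rotund we get $\dim N \leq d(Y)$, which is (2).

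In case (3) all leaves have dimension $d(Y)$. By (1), a very general leaf has $D = A$, and every leaf with $D = A$ is Zariski dense. Let $F_y$ be the space of linear forms in $z$ which are constant on the leaf at $y$, and $F$ the space of those which are constant on $Y$. Then $F_y$ is the common kernel of the maps $\ell \mapsto (\partial_1 \cdots \partial_m \ell)(y)$, where $m \geq 1$ and the $\partial_i$ are local algebraic vector fields tangent to the leaves. So the condition $F_y = F$ is Zariski open, and it holds at a very general point. Since $F_y$ determines $D$, this condition defines a suitable $Y^{\circ}$.
\end{proof}

Write $(u,v)$ for a point of $U \oplus \ol{U}$ and put
$$
\rho(u,v) = v - \bar u, \qquad \kappa(z) = (z, \bar z).
$$
Then $\rho \colon \An \lto \ol{U}$ is a proper real analytic homomorphism with kernel $K = \kappa(U)$, and $\varphi(z) = \kappa(z) - \bar z$. We compactify $\An$ to the $\PP^g$-bundle $\ol{\An}$ over $A$ obtained by adding a hyperplane at infinity to each fibre. The group $\An$ acts on it and the divisor at infinity is $A \times \PP^{g-1}$.

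Let $L \subset U$ be a subspace of dimension $e$ and put $m = 2g - e$. Let $\alpha$ be an invariant holomorphic form on $A$ induced by a volume form on $U/L$. Fix a basis of $U$ and set
$$
\Omega = dv_1 \wedge \dots \wedge dv_g \wedge \alpha, \quad
\Omega' = d\rho_1 \wedge \dots \wedge d\rho_g \wedge \alpha, \quad
\omega = i^{m^2} \Omega' \wedge \ol{\Omega'}.
$$
The kernel of $\Omega$ in $\fg$ is $L$, and $\omega$ is a volume form on the real space $\fg/\kappa(L)$. An irreducible $W \subset \An$ of dimension $m$ is \emph{transverse} to $L$ if $\Omega|_W \neq 0$, that is, if $T_wW \oplus L = \fg$ for general $w$. By lemma \ref{leaves}(2), this holds when $L \times W$ is rotund.

Let $\chi$ be a smooth function on $\ol{U}$ with compact support and integral one. For an $m$-dimensional algebraic cycle $\cW$ on $\ol{\An}$ we put
$$
I_L(\cW) = \int_{\cW} \chi(\rho)\, \omega.
$$
The form $\chi(\rho)\omega$ is closed and has compact support in $\An$. Changing $\chi$ adds the differential of a form with compact support. Therefore $I_L$ is independent of $\chi$, invariant under translations, and locally constant on the Chow variety of $\ol{\An}$. The key result is the following.

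\begin{teo} \label{pos}
Let $W \subset \An$ be irreducible of dimension $m$. Then $I_L(W) > 0$ if $W$ is transverse to $L$, and $I_L(W) = 0$ otherwise.
\end{teo}

Let us deduce theorem \ref{compact}. If $\rho(W) = \ol{U}$, then $\rho$ maps $W_D$ onto a space of real dimension $2\dim(A/D)$, so the inequalities hold. Conversely, they say that $U \times W$ is rotund, so $T_wW + U = \fg$ for general $w$. Then $W$ is transverse to a complement $L$ of $T_wW \cap U$ in $U$, and $I_L(W) \neq 0$. As $\chi$ is arbitrary, $\rho(W)$ is dense. It is closed because $\rho$ is proper.

\section{Positivity of the intersection number.} \label{positive}

This section proves theorem \ref{pos}. We may assume $g \geq 1$. We first compare $I_L(W)$ with the integral of $|\Omega|^2 = i^{m^2}\Omega \wedge \ol{\Omega}$.

Since $d\rho_j = dv_j - d\bar u_j$, the difference $\omega - |\Omega|^2$ is a constant linear combination of real coordinate forms, each containing at most $2g-1$ differentials of the real coordinates of $v$. The lift of $W$ to the part of $U \oplus \ol{U}$ above a fundamental parallelepiped of $\Lambda$ is definable in the o-minimal structure $\RR_{an}$. The finite fibres of its coordinate projections therefore have bounded cardinality (\cite{VDD}). So each of these forms has mass $O(R^{2g-1})$ on $W \cap \{|\rho| \leq R\}$. Choose $\chi \geq 0$, positive on the closed unit ball, and compute $I_L$ with $R^{-2g}\chi(\cdot/R)$. We obtain
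\begin{equation} \label{growth}
I_L(W) = \lim_{R \to \infty} R^{-2g} \int_W \chi(\rho/R)\, |\Omega|^2.
\end{equation}
In particular $I_L(W) = 0$ if $\Omega|_W = 0$.

Assume from now on that $\Omega|_W \neq 0$. Let $X$ be a resolution of the closure of $W$ on which the divisor at infinity pulls back to a divisor $E = \sum b_j E_j$ with simple normal crossings support. We have $E \neq 0$. Otherwise the pluriharmonic map $\rho$ would be constant on $W$, whereas $K$ is totally real and $m > 0$. The form $\Omega$ is rational on $X$ and regular outside $E$. Let $a_j + 1$ be its order of pole along $E_j$ (negative for a zero) and put
$$
\mu = \max_j \, a_j/b_j.
$$

\begin{lem} \label{slope}
We have $\mu = g$.
\end{lem}

\subsection{Proof of lemma \ref{slope}.}

We multiply $\Omega$ by a homogeneous function of degree $-\mu$ and take a residue. If $\mu \neq g$, Stokes' formula will force this residue to vanish.

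Call $E_j$ extremal if $a_j = \mu b_j$. Let $E_1, \dots, E_n$ be extremal components with non-empty intersection, with $n$ as large as possible, and let $S$ be a connected component of the intersection. No other extremal component meets $S$. Take local coordinates $(t,x)$ near a general point of $S$, with $E_j = \{t_j = 0\}$. In multi-index notation,
$$
v = t^{-b}(s(x) + O(t)), \qquad
\Omega = t^{-a}(\theta(x) + O(t)) \wedge \frac{dt_1}{t_1} \wedge \dots \wedge \frac{dt_n}{t_n},
$$
where $\theta$ is a non-zero form of top degree on $S$. The vector $s$ does not depend on the branch of $v$, and $[s] \colon S \lto \PP^{g-1}$ is a morphism.

Choose an integer $N > |\mu|$ and general linear forms $\ell_1, \dots, \ell_N$ on $\ol{U}$, and put
$$
f = (\ell_1 \cdots \ell_N)^{-\mu/N}, \qquad \sigma = f(s)\,\theta.
$$
As $a = \mu b$, the form $\sigma$ is independent of the coordinates, up to roots of unity of bounded order. By Bertini's theorem, the divisors $\ell_j(s) = 0$ and the traces of the other components of $E$ form a normal crossings divisor on $S$. Let $S^{\circ}$ be its complement. Then $\sigma$ is a holomorphic form on a connected finite \'etale cover $\wt{S}^{\circ}$ of $S^{\circ}$. Its order along $\ell_j(s) = 0$ is at least $-\mu/N > -1$. Its order along a non-extremal $E_j$ is at least $\mu b_j - a_j - 1 > -1$. Hence $\sigma$ is square integrable. It therefore extends to a non-zero holomorphic form on a smooth compactification $\wt{S}$ of $\wt{S}^{\circ}$, whose boundary $\Sigma$ we take to have simple normal crossings.

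There is a smooth map $\gamma \colon \wt{S} \lto \wt{S}$, homotopic to the identity, such that each point of $\Sigma$ has a neighbourhood mapped into a component of $\Sigma$. To construct it, cover $\Sigma$ by finitely many compact sets, each lying in a hyperplane $\{y = 0\} \subset \Sigma$ of a chart adapted to $\Sigma$. For each of them, multiply the coordinate $y$ by a function with values in $[0,1]$ which vanishes near that set and equals $1$ outside a thin neighbourhood of it. The resulting maps $\gamma_1, \gamma_2, \dots$ preserve each component of $\Sigma$. If they are chosen successively closer to the identity, then $\gamma = \gamma_1 \circ \gamma_2 \circ \cdots$ is as required. A holomorphic form of top degree restricts to zero on each component of $\Sigma$, so the closed form $\gamma^*\bar\sigma$ has compact support in $\wt{S}^{\circ}$.

Choose a tubular neighbourhood of $S$ compatible with $E_1, \dots, E_n$. Let $Q_{\varepsilon}$ be the bundle of real tori of polyradius $(\varepsilon, \dots, \varepsilon)$ in it, pulled back to a relatively compact neighbourhood of the support of $\gamma^*\bar\sigma$ in $\wt{S}^{\circ}$. For small $\varepsilon$ it maps to $X \setminus E$. Let $h \colon Q_{\varepsilon} \lto \wt{S}$ be the bundle projection followed by $\gamma$. Let $u'$ be the composite of $h$ with $\wt{S} \lto A$, and put $\tau = h^*\bar\sigma$. Then $\tau$ is closed with compact support. Since $\bar\sigma$ has top antiholomorphic degree,
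\begin{equation} \label{kill}
d\bar u'_j \wedge \tau = 0 \qquad (1 \leq j \leq g).
\end{equation}

The maps $u$ and $u'$ from $Q_{\varepsilon}$ to $A$ are homotopic along paths of length bounded independently of $\varepsilon$. So $u - u'$ lifts to a smooth map $\eta \colon Q_{\varepsilon} \lto U$ which is bounded uniformly in $\varepsilon$. Put $\rho' = \rho + \bar\eta$. Then $d\rho' = dv - d\bar u'$, and (\ref{kill}) gives the exact identity
$$
d\rho'_1 \wedge \dots \wedge d\rho'_g \wedge \alpha \wedge \tau = \Omega \wedge \tau.
$$
Moreover $t^b \rho' \to s$ uniformly as $\varepsilon \to 0$. For small $\varepsilon$, the function $f(\rho')$ thus has a single-valued branch on $Q_{\varepsilon}$ which is asymptotic to $t^a f(s)$, for the branch of $f(s)$ defining $\sigma$. It follows that
\begin{align*}
\lim_{\varepsilon \to 0} \int_{Q_{\varepsilon}} f(\rho')\, d\rho'_1 \wedge \dots \wedge d\rho'_g \wedge \alpha \wedge \tau
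&= \pm (2\pi i)^n \int_{\wt{S}} \sigma \wedge \gamma^* \bar\sigma \\
&= \pm (2\pi i)^n \int_{\wt{S}} \sigma \wedge \bar\sigma \neq 0.
\end{align*}

On the other hand $f$ is holomorphic and homogeneous of degree $-\mu$, so Euler's identity gives
$$
d\Big( f(\rho') \sum_{j} (-1)^{j-1} \rho'_j \bigwedge_{l \neq j} d\rho'_l \Big) = (g - \mu) f(\rho')\, d\rho'_1 \wedge \dots \wedge d\rho'_g.
$$
The form $\alpha \wedge \tau$ is closed with compact support. If $\mu \neq g$, the integral over $Q_{\varepsilon}$ is therefore zero for every small $\varepsilon$. This contradiction proves the lemma.

\subsection{End of proof of theorem \ref{pos}.}

By lemma \ref{slope}, some component $E_1 = \{t = 0\}$ has $a_1 = g b_1$. Near a general point of $E_1$, the size of $\rho$ is comparable to $|t|^{-b_1}$, and the coefficient of $\Omega$ is comparable to $|t|^{-gb_1 - 1}$. The integral of $|\Omega|^2$ over the part of this neighbourhood where $|\rho| \leq R$ is thus at least $cR^{2g}$ for large $R$, with $c > 0$. By (\ref{growth}), $I_L(W) > 0$.

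\section{Limits at infinity and exponential points.} \label{limits}

We now prove theorem \ref{main}, beginning with the problem that will arise in the limit. For $L \subset U$ we regard $\ol{L} \subset \ol{U}$ as an algebraic subgroup of $\An$.

\begin{prop} \label{linear}
Let $L$ be free of dimension $e$. Let $\cW$ be an effective cycle of dimension $m = 2g-e$ with $I_L(\cW) > 0$, and let $W$ be its support in $\An$. Let $Z \subset \An$ be Zariski closed of dimension less than $m$. Assume that $W$ and $Z$ are invariant under $\ol{L}$.

Then there is $\xi \in L$ such that $w = \varphi(\xi)$ is a smooth point of $W$, lies outside $Z$, and satisfies $T_wW \oplus L = \fg$.
\end{prop}

\begin{proof}
Choose a component $W_1$ of $W$ with $I_L(W_1) > 0$. It is transverse to $L$ by theorem \ref{pos}. Let $Z_1$ be the set of points of $W_1$ which lie in $Z$, or are singular on $W$, or at which transversality fails. It is closed, invariant under $\ol{L}$ and of dimension less than $m$.

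Let $K' \subset K$ be the closure of the image of $\kappa(L)$, with Lie algebra $\fk'$. It is enough to find a point $w_0 \in (W_1 \cap K') \setminus Z_1$. Indeed, the map $(w,\xi) \mapsto w - \varphi(\xi)$ from $W_1 \times L$ to $\An$ is then open at $(w_0,0)$. So $w - \varphi(\xi) = \kappa(\xi')$ for some $w \in W_1 \setminus Z_1$ and $\xi, \xi' \in L$, and $\varphi(\xi + \xi') = w - \bar\xi'$ lies in $W_1 \setminus Z_1$.

We first show that $W_1 \cap K'$ is large. Let $p \colon \An \lto \An/K'$ be the quotient map and write $\omega = \beta \wedge p^*\nu$, with $\nu$ an invariant volume form and $\beta$ an invariant form. The restriction of $\beta$ to $\fk'$ comes from a volume form on $\fk'/\kappa(L)$. The current $p_*([W_1] \wedge \beta)$ is closed of degree zero, so it is a constant $c$, and $c \neq 0$ because $I_L(W_1) \neq 0$. For almost all $x$, the integral of $\beta$ over $W_1 \cap (K' + x)$ is therefore $c$.

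Fix a compact fundamental parallelepiped for $K'$ in $\fk'$. Let $C_x$ be the image in $\fk'/\kappa(L)$ of the set of its points $y$ with $y + x \in W_1$. Uniform finiteness in $\RR_{an}$ gives $|c| \leq c'\, {\rm vol}(C_x)$ for almost all $x$ near $0$, with $c'$ independent of $x$. As $x \to 0$, the set $C_x$ eventually lies in any given neighbourhood of the compact set $C_0$. Hence $C_0$ has positive measure.

Suppose that $W_1 \cap K' \subset Z_1$. Put $\fm = \fk' + i\fk' \subset \fg$. It contains $L \oplus \ol{L}$, and $\fk'/\kappa(L)$ is a real form of $\fm/(L \oplus \ol{L})$. Let $Z_2$ be the inverse image of $Z_1$ in $\fm$. The image of $Z_2$ in $\fm/(L \oplus \ol{L})$ contains $C_0$, so it is not contained in a countable union of complex submanifolds of positive codimension. As $Z_2$ is invariant under $\ol{L}$, it follows that $Z_2$ contains a smooth germ $N$ with $TN \oplus L = \fm$.

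Let $Y \subset Z_1$ be the Zariski closure of the image of $N$. Let $H$ be the algebraic group generated by $Y - Y$, and $D$ its image in $A$. Then $\fm \subset L + \Lie H$. Projecting to $\Lie(A/D)$, we see that $L_D$ is the image of $\fk'$. So $L_D$ is both complex and rational, that is, it is the Lie algebra of an abelian subvariety. Since $L$ is free, $L + \Lie D = U$. As $H$ contains $D^{\natural}$, we get
$$
\fm + \Lie H \supset L + \ol{L} + \Lie D^{\natural} = \fg.
$$
Theorem \ref{ax}, applied to a translate of $N$, now gives
$$
2g \leq \dim \fm + \dim Y - \dim N = e + \dim Y.
$$
This contradicts $\dim Z_1 < m$.
\end{proof}

\subsection{End of proof of theorem \ref{main}.}

Put $e = \dim B$. Given a hypersurface $V'$ of $V$, we must find a point of $\Gamma$ in $V \setminus V'$. Let $W_b$ and $Z_b$ be the fibres of $V$ and $V'$ over $b \in B$. Over a smooth dense Zariski open $B^{\circ} \subset B$ they have pure dimensions $m$ and $m-1$ (the second may be empty), and their closures define morphisms from $B^{\circ}$ to Chow varieties of $\ol{\An}$.

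Choose a linear map $\pi \colon U \lto \CC^e$ whose kernel meets the cone at infinity of $B$ only at $0$. Then $\pi$ is finite on $B$, and we may assume it is \'etale on $B^{\circ}$. Let $\Delta \subset \CC^e$ be a ball whose closure avoids the cone at infinity of $\pi(B \setminus B^{\circ})$. For large real $r$, the part of $B$ above $r\Delta$ is a disjoint union of graphs. One of them gives a semialgebraic family of holomorphic maps $z_r \colon \Delta \lto B^{\circ}$, with $\pi z_r(x) = rx$, such that $z_r/r$ converges locally uniformly to a section $z_{\infty} \colon \Delta \lto C$.

Consider the pair of cycles
$$
\Phi(r,x) = (W_b + \bar b, \, Z_b + \bar b), \qquad b = z_r(x).
$$
The map $\Phi$ is continuous and semialgebraic, with values in a compact space. The frontier of its graph at $r = \infty$ has real dimension at most $2e$. For $x$ outside a nowhere dense semialgebraic set, the cluster set of $\Phi$ at $(\infty,x)$ is therefore finite. Being connected, it is a single point $(\cW, \cZ)$. Fix such an $x$, very general, and let $L$ be the tangent space to $C$ at $z_{\infty}(x)$. Then $\dim L_D = \dim C_D$ for all $D$, so $L$ is free and $L \times W$ is rotund. Theorem \ref{pos} and the invariance properties of $I_L$ give
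$$
I_L(\cW) = I_L(W_b) \geq I_L(W) > 0.
$$

Put $b_r = z_r(x)$, and for $\xi \in L$ put $b_r(\xi) = z_r(x + \pi(\xi)/r)$. Then $b_r(\xi) - b_r \to \xi$ locally uniformly on $L$. Consequently
$$
W_{b_r(\xi)} + \bar b_r \lto \cW - \bar\xi
$$
locally uniformly. The left side is holomorphic in $\xi$ and the right side is antiholomorphic. So the limit is constant, which means that $\cW$ is invariant under $\ol{L}$. The same argument applies to $\cZ$.

Let $r \to \infty$ along a sequence for which $\kappa(b_r)$ tends to some $a \in K$. Apply proposition \ref{linear} to $\cW - a$ and to the support of $\cZ - a$. We obtain $\xi_0 \in L$ such that $\xi \mapsto a + \varphi(\xi)$ meets the support of $\cW$ transversally at $\xi_0$, at a point outside $\cZ$.

The set
$$
X_r = \{ (\xi, \, w - \varphi(b_r(\xi))) : w \in W_{b_r(\xi)} \}
$$
is analytic of pure dimension $2g$ near $(\xi_0,0) \in L \times \An$. We have
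$$
w - \varphi(b_r(\xi)) = (w + \bar b_r) - \kappa(b_r) - \varphi(b_r(\xi) - b_r).
$$
So $X_r$ converges to $X = \{ (\xi, w - a - \varphi(\xi)) : w \in \cW \}$, and $(\xi_0,0)$ is isolated in $X \cap (L \times \{0\})$. Choose a small ball $O_1$ around $\xi_0$, and then a ball $O_2$ around $0 \in \An$, such that $X$ avoids $\partial O_1 \times \ol{O_2}$. For large $r$ the set $X_r \cap (O_1 \times O_2)$ is non-empty and proper over $O_2$. It is thus finite over $O_2$, and surjective for reasons of dimension.

We obtain $\xi_r \to \xi_0$ with $(\xi_r, 0) \in X_r$. In other words, $b = b_r(\xi_r)$ satisfies $\varphi(b) \in W_b$. Finally $\varphi(b) + \bar b_r$ tends to $a + \varphi(\xi_0)$, which lies outside $\cZ$, so $\varphi(b) \notin Z_b$ for large $r$. The point $(b, \varphi(b))$ lies in $V \setminus V'$, and theorem \ref{main} is proved.

\section{Quasiminimality.} \label{quasi}

It remains to prove theorem \ref{qm}. Fix a formula and an elliptic curve $E$. Choose a countable algebraically closed field $k \subset \CC$ over which $E$, the parameters, and the finitely many $A$ and $L$ in the formula are defined. After countably many enlargements of $k$, we may assume the following for every abelian variety $A$ over $k$:
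\begin{itemize}
\item the subspace $U \subset \Lie \An$ is defined over $k$;
\item if $Y \subset T_A$ is defined over $k$, the isolated points of $Y \cap \Gamma$ are $k$-rational.
\end{itemize}
In particular, if one of $z$, $\varphi(z)$ and the image of $z$ in $A$ is $k$-rational, so are the others. All abelian varieties below are defined over $k$.

We work in the structure with two sorts, the $k$-vector space $\CC$ and the field $\CC$, with constants for $k$ in both, linked by the maps $\varphi$. Our formula can be expressed in it.

The \emph{locus} $Y(z)$ of $z \in \Lie A$ is the product of the smallest affine subspace over $k$ containing $z$ and the smallest subvariety $W(z)$ over $k$ containing $\varphi(z)$. Put $d(z) = d(Y(z))$. We have $Y(z)_D = Y(z_D)$. The rank of $\delta$ at a point of $Y(z)$ depends only on the second coordinate, so it is maximal at $(z,\varphi(z))$. Call $z$ \emph{free} if $z_D$ is not $k$-rational for any $D \neq A$. After subtracting a $k$-point, any $z$ becomes a free point of some $\Lie D$.

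\begin{lem} \label{schanuel}
If $z$ is free and $A \neq 0$, then $d(z) \geq 1$.
\end{lem}

\begin{proof}
The point $(z,\varphi(z))$ is not isolated in $Y(z) \cap \Gamma$, so the leaves of $Y(z)$ have positive dimension. Lemma \ref{leaves}(1) gives $D \neq 0$ with $d(z) \geq 1 + d(z_D)$. We conclude by induction on $\dim A$.
\end{proof}

An \emph{extension} of a free point $z$ is a free $z' \in \Lie A'$ together with a homomorphism $q \colon A' \lto A$ sending $z'$ to $z$. Such a $q$ is surjective. Call $z$ \emph{strong} if it is free and $d(z') \geq d(z)$ for all its extensions. By lemma \ref{schanuel}, every free point has a strong extension. An extension of a strong point with the same value of $d$ is strong.

\begin{lem} \label{lift}
Let $z$ and $\tilde z$ be strong with the same locus. Let $z'$ be an extension of $z$ with $d(z') = d(z)$ and with $P = \ker q$ connected. Then $\tilde z$ has an extension $\tilde z'$, through the same $q$, with $Y(\tilde z') = Y(z')$.
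\end{lem}

\begin{proof}
By induction on $\dim P$ we may assume that $P \neq 0$ and that $d(z'_D) > d(z)$ whenever $0 \neq D \subsetneq P$. Put $Y' = Y(z')$ and take a component of the fibre of $Y'$ over $(\tilde z, \varphi(\tilde z))$. After translation by a point of $\Gamma_{A'}$, it is a product $L \times W \subset T_P$ with $L$ linear. As $\varphi(\tilde z)$ is generic in $W(z)$,
$$
d((L \times W)_D) = d(z'_D) - d(z) \qquad (D \subset P).
$$
So $L \times W$ is rotund of dimension $2 \dim P$, and $L$ is either zero or free.

It suffices to find a free $\tilde z'$ above $\tilde z$ with $(\tilde z', \varphi(\tilde z')) \in Y'$. Indeed, $\tilde z$ is strong, so $d(\tilde z') \geq d(\tilde z) = d(z')$, and the inclusion $Y(\tilde z') \subset Y'$ is then an equality.

If $L = 0$, then $W = P^{\natural}$ and the fibre contains exactly one point of $\Gamma_{A'}$. Its first coordinate spans the same affine subspace over $k$ as $z'$, so it is free.

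Assume that $L$ is free. By lemma \ref{schanuel}, lemma \ref{leaves}(3) applies to $Y'$. By construction, the open set $Y'^{\circ}$ is defined over $k$ and is a condition on the second coordinate only. So it meets our component, and theorem \ref{main} gives $\tilde z'$ above $\tilde z$ with $y = (\tilde z', \varphi(\tilde z')) \in Y'^{\circ}$. The germ $N$ of $Y' \cap \Gamma_{A'}$ at $y$ is smooth of dimension $d(z)$ and Zariski dense in $Y'$.

Let $D$ be minimal with $\tilde z'_D$ rational over $k$. Up to translation by $k$-points, $\tilde z'$ is a free point of $\Lie D$ extending $\tilde z$. Hence $\dim Y(\tilde z') - 2\dim D \geq d(z)$. The variety $Y(\tilde z')$ lies in a coset of $T_D$, in which $\Gamma_{A'}$ has codimension $2\dim D$. So $Y(\tilde z') \cap \Gamma_{A'}$ has dimension at least $d(z)$ at $y$, and it contains $N$. Thus $Y(\tilde z') = Y'$, and $\tilde z'$ is free.
\end{proof}

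Write $\langle z \rangle$ for the $k$-span of $1$ and the coordinates of $z$.

\begin{lem} \label{generic}
Let $z \in \Lie A$ be strong and let $x \in \CC = \Lie E$. One of the following holds, and the first holds for only countably many $x$.
\begin{enumerate}
\item There is an extension $z'$ of $z$ with $d(z') = d(z)$ and $x \in \langle z' \rangle$.
\item The point $(z,x)$ is strong, with locus $Y(z) \times T_E$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(z,x)$ is not free, then $x \in \langle z \rangle$. Otherwise $d(z,x) \leq d(z) + 1$, with equality exactly when the locus is $Y(z) \times T_E$. If (1) fails, every extension of $(z,x)$ has $d \geq d(z) + 1$, and (2) follows.

In case (1), the components of the fibre of $Y(z')$ over $(z,\varphi(z))$ are translates of rotund varieties with $d = 0$, as in the previous proof. By lemma \ref{leaves}(2) and the genericity of $\varphi(z')$, the point $(z',\varphi(z'))$ is isolated in the intersection of this fibre with $\Gamma_{A'}$. There are countably many possibilities for $A'$, $q$ and $Y(z')$, hence for $z'$.
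\end{proof}

\subsection{End of proof of theorem \ref{qm}.}

Call $z$ \emph{good} if it is strong and the fundamental group of the smooth locus of $W(z)$ maps onto $\Lambda$. For any free $z$, the image of $W(z)$ in $A$ lies in no proper coset. The image of that fundamental group then has finite index in $\Lambda$, as one sees on the Albanese variety of a smooth compactification. So a strong point becomes good after lifting through an isogeny.

Let $\cJ$ be the set of pairs $(z,\tilde z)$ of good points with the same locus. It contains the pair with $A = 0$. Each pair defines isomorphisms $\langle z \rangle \lto \langle \tilde z \rangle$ and $k(\varphi(z)) \lto k(\varphi(\tilde z))$ over $k$. A pair can be extended in two ways.

First, let $z'$ be an extension of $z$ with $d(z') = d(z)$. After lifting through an isogeny we may assume that $z'$ is good. Factor $q$ as a map $A' \lto A_1$ with connected kernel followed by an isogeny $A_1 \lto A$. As $z$ is good, the inverse image of $W(z)$ in $A_1^{\natural}$ is irreducible. So the lifts of $z$ and $\tilde z$ to $\Lie A_1$ are strong with the same locus, and lemma \ref{lift} gives a pair $(z',\tilde z') \in \cJ$ above $(z,\tilde z)$.

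Secondly, let $x$ satisfy (2) of lemma \ref{generic} for $z$. Choose $\tilde x$ satisfying (2) for $\tilde z$. Then $((z,x),(\tilde z,\tilde x)) \in \cJ$.

Now let $t$ be any point of the Lie algebra of an abelian variety. By finitely many such steps we arrange that the coordinates of $t$ lie in $\langle z \rangle$. Up to a $k$-point, $(z,t)$ is then an extension $z'$ of $z$ whose affine hull has the same dimension as that of $z$. Thus $d(z') \leq d(z)$, and equality holds as $z$ is strong. One more step of the first kind gives a pair $(z'',\tilde z'') \in \cJ$ such that $t$ is, up to a $k$-point, the image of $z''$ under a homomorphism. The corresponding isomorphisms are defined at $t$ and $\varphi(t)$, and they preserve the relation between them.

Every element of the first sort is a point $t \in \Lie E$, and every element of the second is of the form $\wp(t)$. As $\cJ$ is symmetric, it is a back-and-forth system, and its members preserve all formulas. By lemma \ref{generic} with $A = 0$, any two $t, \tilde t \in \Lie E$ outside a countable set form a pair in $\cJ$. So $\wp(t)$ and $\wp(\tilde t)$ satisfy the same formulas over $k$. The set defined by our formula is therefore countable or has countable complement, which proves theorem \ref{qm}.

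\end{document}
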